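\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Waiter-Client Kadison-Singer Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players, Waiter and Client, play on a finite family of vectors $v_e\in\mathbb C^n$ with $\sum v_ev_e^*=I$ and $\|v_e\|^2\le\eps$. In every round Waiter presents $q+1$ new vectors, and Client keeps whichever one he likes. We prove that Waiter can force Client to claim a set $H$ such that $\sum_{e\in H}v_ev_e^*$ is within $O(\sqrt{\eps/q})$ of $I/(q+1)$ in operator norm. The bound is independent of the dimension and optimal up to the constant. For $q=1$ this says that the partition in the Marcus-Spielman-Srivastava solution of the Kadison-Singer problem can be obtained against an opponent who decides how every pair is split. It follows that Waiter can force a spectral sparsifier in every graph with small effective resistances, that the Waiter-Client Minimum Degree game on any $d$-regular graph has value $\frac d{q+1}-\Theta(\sqrt{d/q})$ for all $q<d$, and that Waiter wins the Hamiltonicity game on pseudo-random graphs with a bias linear in the degree.
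\end{abstract}

\section{Introduction}

In a positional game two players divide the elements of a finite board between them, with full information and no chance moves. We refer to the books \cite{BeckBook,HKSS} for the general theory. One of its recurring themes is balancing: one player wants the board to be divided evenly in many respects at once, and his opponent tries to spoil this.

We study this problem for \textbf{Waiter-Client} games, introduced by Beck \cite{BeckSecond}. Such a game has a board $E$ and a \emph{bias} $q\ge1$. A round consists of Waiter offering $q+1$ free elements, of which Client selects one for himself, the others going to Waiter. Once at most $q$ free elements are left, they go to Waiter and the game is over.

The basic examples of balancing are the degree games. In the unbiased Maker-Breaker game on $K_n$, Maker can reach degree $\frac n2+\Omega(\sqrt n)$ \cite{BeckDegree}, and Breaker can hold him to $\frac n2+O(\sqrt{n\ln n})$ \cite{AKSS}. Motivated by this gap, Krivelevich and Trumer \cite{KT} studied the Waiter-Client game in which Client does the balancing. They showed that the deviation from $\frac n2$ is $\Theta(\sqrt{n\ln n})$, as it is for random play. In both upper bounds the logarithm comes from a union bound, built into a potential of Erd\H os-Selfridge type \cite{ES}. On sparse boards such potentials give nothing. For general $d$-regular graphs it was shown only recently that Waiter can secure $\lfloor d/3\rfloor$ edges at every vertex (Gy\H orffy \cite{Gyorffy}), and that Breaker can secure $d/3-o(d)$ (Chen, Chen and Yang \cite{CCY}).

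When there is no opponent, a far-reaching theorem removes the logarithm. Marcus, Spielman and Srivastava \cite{MSS} proved that vectors with $\sum v_ev_e^*=I$ and $\|v_e\|^2\le\eps$ can be split into two parts, each contributing $\frac12I$ up to an error of $O(\sqrt\eps)$ in operator norm. By the work of Weaver \cite{Weaver}, this solved the Kadison-Singer problem. Balancing the degrees of a graph corresponds to the diagonal entries in a very special case.

Our main result is that this theorem holds as a game, for every bias, when Waiter does the balancing.

\begin{theorem}[Upper Bound]\label{main}
There is an absolute constant $C$ with the following property. Let $(v_e)_{e\in E}$ be a finite family of vectors in $\mathbb C^n$ with $\sum_e v_ev_e^*\preceq I$ and $\|v_e\|^2\le\eps$ for all $e$. Playing on $E$ with any bias $q\ge1$, Waiter can force Client to claim a set $H$ such that
\[
\Big\|\sum_{e\in H}v_ev_e^*-\frac1{q+1}\sum_{e\in E}v_ev_e^*\Big\|\le C\sqrt{\frac{\eps}{q+1}} .
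\]
If $q=1$, then $H$ can be taken to be the set of all of Client's elements at the end of the game.
\end{theorem}

For general $q$, the set $H$ consists of the elements that Client has claimed up to a certain round.

The proof in \cite{MSS}, like the recent algorithms \cite{EJ,JSS,Kathuria}, decides for itself to which side each vector goes. Waiter never makes such a decision, so every offer must be good for all of Client's answers. Nor can he fix his offers in advance. Two edges of $K_n$ share at most one vertex, so against any fixed pairing Client gets about $\frac{3n}4$ edges at some vertex. The roles also matter: by the lower bound of \cite{KT}, Theorem \ref{main} is false if Client is the one who wants balance.

We turn to games on the edges of a graph $G$, whose adjacency and Laplacian matrices we denote by $A_G$ and $L_G$. The first consequence is that Waiter can force a spectral sparsifier.

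\begin{corollary}\label{sparsifier}
Let $G$ be a connected graph in which every edge has effective resistance at most $R$, and put $\gamma=C\sqrt{(q+1)R}$. Playing with bias $q$, Waiter can force Client to claim a spanning subgraph $H$ with
\[
(1-\gamma)L_G\preceq(q+1)L_H\preceq(1+\gamma)L_G .
\]
\end{corollary}

Thus $H$ has the correct share of every cut, up to a factor $1\pm\gamma$, and it is connected if $\gamma<1$. With no assumption on resistances we get an additive statement.

\begin{corollary}\label{degree}
Let $G$ have maximum degree at most $d$, and put $k=\frac d{q+1}$. Playing with bias $q$, Waiter can force Client to claim a spanning subgraph $H$ with
\[
\Big\|A_H-\frac{A_G}{q+1}\Big\|\le4C\sqrt k
\qquad\text{and}\qquad
\Big|d_H(x)-\frac{d_G(x)}{q+1}\Big|\le2C\sqrt k\quad\text{for every vertex }x.
\]
If $q=1$, then $H$ can be taken to be Client's whole graph.
\end{corollary}

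On $K_n$, with a bias linear in $n$, this forces a nearly regular graph of bounded degree whose nontrivial eigenvalues are $O(\sqrt k)$, the same order as in a Ramanujan graph. Random play would leave linearly many isolated vertices. The error term is optimal on every regular graph, so the one in Theorem \ref{main} is optimal too.

\begin{proposition}[Lower Bound]\label{lower}
Let $G$ be $d$-regular and suppose $k=\frac d{q+1}\ge1$. Playing with bias $q$, Client can ensure that some vertex has degree at most $k-\frac{\sqrt k}{300}$ in his graph.
\end{proposition}

Hence the largest minimum degree that Waiter can force is $k-\Theta(\sqrt k)$, for all regular boards and all $q<d$.

Bednarska-Bzd\c ega, Hefetz, Krivelevich and \L uczak \cite{BHKL} proved that on $K_n$ Waiter can force a Hamilton cycle with linear bias. We extend this to \emph{$(n,d,\lambda)$-graphs}, that is, $d$-regular graphs on $n$ vertices whose nontrivial eigenvalues are at most $\lambda$ in absolute value.

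\begin{corollary}\label{ham}
There is $c>0$ such that on every $(n,d,\lambda)$-graph with $\lambda\le cd$, Waiter can force a Hamilton cycle with any bias $q\le cd$.
\end{corollary}

This is tight up to the constant, since for $q+1>d/2$ Client gets fewer than $n$ edges.

Our proof uses stable polynomials and the barrier method of \cite{MSS}. Second order differential operators were used in this method by Anari and Oveis Gharan \cite{AO} and by Kyng, Luh and Song \cite{KLS}, and we also use the main theorem of \cite{KLS} as a black box. The idea of avoiding a union bound in a game by staying inside the positivity region of a polynomial appears in \cite{CCY}, with the independence polynomial.

Section \ref{prelim} collects the tools. Theorem \ref{main} is proved in Section \ref{upper}, and the results on graphs in Section \ref{graphs}.

\section{Preliminaries}\label{prelim}

Throughout, $p=\frac1{q+1}$. For a family of vectors $h=(h_e)$ and a set $S$ of indices we write
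\[
\|h\|_S=\Big\|\sum_{e\in S}h_eh_e^*\Big\|^{1/2}.
\]
This is the operator norm of the matrix with columns $h_e$, $e\in S$. It therefore satisfies the triangle inequality in $h$ and is monotone in $S$. For a function $w$ we write $w(S)=\sum_{e\in S}w(e)$.

We need the following form of the Kadison-Singer theorem. It is the main theorem of \cite{KLS}, applied to Bernoulli variables.

\begin{theorem}[Kyng, Luh and Song \cite{KLS}]\label{kls}
Let $(u_g)_{g\in S}$ be a finite family of complex vectors and let $\pi\in[0,1]$. There is $\mathcal G\subseteq S$ such that
\[
\Big\|\sum_{g\in\mathcal G}u_gu_g^*-\pi\sum_{g\in S}u_gu_g^*\Big\|\le4\Big\|\pi(1-\pi)\sum_{g\in S}\|u_g\|^2u_gu_g^*\Big\|^{1/2}.
\]
\end{theorem}

The next result is used only for Corollary \ref{ham}. Here $N(U)$ is the external neighborhood of $U$.

\begin{theorem}[Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS}]\label{expander}
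There is $D\ge2$ such that a graph on $n\ge3$ vertices is Hamiltonian whenever $|N(U)|\ge D|U|$ for all sets $U$ with $|U|<\frac n{2D}$, and any two disjoint sets of size at least $\frac n{2D}$ are joined by an edge.
\end{theorem}

Let $F$ be a real polynomial on the space of block diagonal Hermitian matrices with some fixed block sizes. We call $F$ \emph{stable} if $F(X+iQ)\ne0$ for all $X$ and all $Q\succ0$ in this space. The determinant is stable. A point $X$ is \emph{safe} for $F$ if $F(X+Q)>0$ for all $Q\succeq0$ (in \cite{MSS} such points are said to be above the roots). Adding a positive semidefinite matrix to a safe point leaves it safe.

We write $F_A=\partial_AF$ for the derivative in the direction $A$, $F_{AB}=\partial_A\partial_BF$, and $\Phi_A=F_A/F$. The following facts are standard (see \cite{LS,MSS}). We include a proof since we use matrix arguments.

\begin{lemma}\label{facts}
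Let $F$ be stable, let $X$ be safe for $F$, and let $A,B\succeq0$. Functions with no argument are evaluated at $X$.
\begin{enumerate}
\item[(a)] $F(X+tA)=F\prod_j(1+c_jt)$ for some $c_j>0$. Hence $F_A\ge0$ and $F+F_A\le F(X+A)\le Fe^{\Phi_A}$.
\item[(b)] $\Phi_B(X+tA)$ is nonincreasing and convex for $t\ge0$. In particular $FF_{AB}\le F_AF_B$.
\item[(c)] Either $F_A\equiv0$, or $F_A$ is stable and $X$ is safe for it.
\item[(d)] If $F_A<F$, then $X-A$ is safe.
\item[(e)] The polynomial $F-F_{AB}$ is stable. So is $zF-F_A$, where $z$ is a new $1\times1$ block.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of points with positive definite imaginary part. For $Z\in\mathcal T$, the polynomial $s\mapsto F(Z+sA)$ has no root with $\operatorname{Im}s\ge0$. So $\Phi_A(Z)$ is zero or has negative imaginary part. By the open mapping theorem, either $F_A\equiv0$, or $\operatorname{Im}\Phi_A<0$ on all of $\mathcal T$ and $F_A$ is stable. This gives (e): we have $\operatorname{Im}(z-\Phi_A)>0$ when $\operatorname{Im}z>0$, and $F_{AB}/F$ is either zero or a product of two numbers with negative imaginary parts, so it is not $1$.

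By Hurwitz's theorem, applied to $A+\alpha I$ as $\alpha\downarrow0$, the polynomial $F(X+tA)$ has only real roots. They are negative since $X$ is safe, which proves (a). By the same limit, the real rational function $\Phi_B(X+tA)$ has nonpositive imaginary part when $\operatorname{Im}t>0$. It thus has the form $b-b_0t+\sum_{j\ge1}b_j/(t-t_j)$, with all $b_j\ge0$ and $t_j<0$. This proves (b).

If $F_A$ vanishes at a safe point $X'$, then by (a) and (b) it vanishes at $X'+tI$ for all $t\ge0$. It then vanishes for $t=i$ as well, so $F_A\equiv0$. This proves (c). For (d), let $Q\succeq0$ and write $F(X+Q+tA)=F(X+Q)\prod_j(1+c_jt)$. By (b), $\sum_jc_j\le\Phi_A(X)<1$, so the value at $t=-1$ is positive.
\end{proof}

In particular, at safe points all iterated derivatives of $F$ in positive semidefinite directions are nonnegative, and they do not decrease when the point moves in such a direction. We use this without further comment.

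\section{Upper Bound}\label{upper}

In this section we prove Theorem \ref{main}. It is enough to show that Waiter can shrink $\sum v_ev_e^*$, taken over the free elements, by a constant factor in norm, at the price of an error $O(\sqrt{p\eps})$.

His basic procedure, which we call a \emph{sweep}, halves the free weight of each member of a given family of weight functions. This does not yet reduce the norm, since the surviving vectors may line up in directions that the family does not see. For a suitable family, however, a few sweeps leave survivors that are close in operator norm to much \emph{shorter} vectors. Waiter then repeats the process with these. All sweeps share a single positive definite matrix that bounds the accumulated error. The amount that must be added to it to start a sweep is proportional to the squared length of the current vectors, so these amounts form a convergent series.

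\subsection{Three inequalities}

We say that $F$ is \emph{affine along} $J$ if $F_{JJ}\equiv0$. Our first lemma bounds a second derivative of $F$ without reference to the value of $F$, which may be arbitrarily close to zero.

\begin{lemma}\label{hub}
Let $X$ be safe for a stable polynomial $F$, and let $A,B,J\succeq0$. Suppose that $F$ is affine along $J$, and that $F_J>0$, $F_{JA}\le aF_J$ and $F_{JB}\le bF_J$ at $X$. Then at $X$,
\[
F_{AB}\le\big(\sqrt{bF_A}+\sqrt{aF_B}\big)^2 .
\]
\end{lemma}

\begin{proof}
Apply the inequality $FF_{AB}\le F_AF_B$ at $X+tJ$, and put $s=tF_J$. With all functions evaluated at $X$, we get $sF_{AB}\le(F_A+as)(F_B+bs)$. Divide by $s$ and take the infimum over $s>0$.
\end{proof}

The second lemma describes the effect of one round of the game.

\begin{lemma}\label{move}
Let $X$ be safe for a stable polynomial $F$ which is affine along $J\succeq0$. Let $-\Pi\preceq\Delta\preceq\Pi$, $0\le\ell\le\frac1{20}$ and $\beta\ge0$. Suppose that $F_J>0$, $F_{J\Pi}\le\ell F_J$ and $F_\Delta\le\beta F_J$ at $X$. Then $X+2\beta J+10\ell\Pi-\Delta$ is safe.
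\end{lemma}

\begin{proof}
Put $X_1=X+2\beta J$. The values of $F_J$ and $F_{J\Pi}$ at $X_1$ are the same as at $X$, and
\[
F_\Delta(X_1)\le(\beta+2\beta\ell)F_J\le2\beta F_J<F(X_1).
\]
From now on, functions with no argument are evaluated at $X_1$. Put
\[
N=\tfrac12(\Pi+\Delta),\qquad P=\tfrac12(\Pi-\Delta)+10\ell\Pi,
\]
so that $0\preceq N\preceq\Pi$ and $0\preceq P\preceq\frac32\Pi$. Lemma \ref{hub} gives $F_{\Pi\Pi}\le4\ell F_\Pi$, and hence $F_{\Pi P}\le6\ell F_\Pi$. Using the monotonicity of $F_{\Pi-N}$, and then Lemma \ref{facts}(a) for $F_\Pi$, we obtain
\[
F_N(X_1+P)-F_N\le F_\Pi(X_1+P)-F_\Pi\le(e^{6\ell}-1)F_\Pi\le10\ell F_\Pi .
\]
On the other hand,
\[
F(X_1+P)\ge F+F_P=F-F_\Delta+F_N+10\ell F_\Pi>F_N+10\ell F_\Pi .
\]
So $F_N<F$ at the safe point $X_1+P$, and $X_1+P-N$ is safe by Lemma \ref{facts}(d).
\end{proof}

The third lemma is a barrier estimate in the spirit of \cite{MSS,AO,KLS}. It is important for us that the coefficient of $B$ can be taken arbitrarily close to $a$.

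\begin{lemma}\label{barrier}
Let $X$ be safe for a stable polynomial $F$, let $A,B\succeq0$ and let $0<\delta\le1$. Suppose that $\Phi_A(X)\le a$, $\Phi_B(X)\le b$ and $ab\le\delta^2/8$. Put
\[
F'=F-F_{AB},\qquad X'=X+\frac{4b}\delta A+(1+\delta)^2aB .
\]
Then $F'$ is stable, $X'$ is safe for $F'$, and $F'_Q(X')/F'(X')\le\Phi_Q(X)$ for every $Q\succeq0$.
\end{lemma}

\begin{proof}
Stability is Lemma \ref{facts}(e). By Lemma \ref{facts}(b), $F_{AB}/F\le ab<1$ at every point $\succeq X$, so $X$ and $X'$ are safe for $F'$. Put
\[
N=(1+1/\delta)bA+(1+\delta)aB,\qquad X_1=X+(1+\delta)N\preceq X'.
\]
Note that $\Phi_N(X_1)\le\Phi_N(X)\le4ab/\delta\le\delta/2$.

Fix $\phi>\Phi_Q(X)$. The polynomial $G=zF-F_Q$ is stable and affine in $z$, and the point $(X_1,\phi)$ is safe for it. The function $\psi(t)=\phi-\Phi_Q(X+tN)$ is positive and concave for $t\ge0$, so $\psi'(t)/\psi(t)\le1/t$. Since $G=F\cdot(z-\Phi_Q)$, at $(X_1,\phi)$ we have
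\[
\frac{G_N}G\le\frac\delta2+\frac1{1+\delta}\le1 .
\]
Now apply Lemma \ref{hub} to $G$ at this point, with $J$ the direction of $z$. As $G_J=F$, it gives
\[
G_{AB}\le\big(\sqrt{bG_A}+\sqrt{aG_B}\big)^2\le(1+1/\delta)bG_A+(1+\delta)aG_B=G_N\le G .
\]
But $G-G_{AB}=zF'-F'_Q$. Hence $F'_Q/F'\le\phi$ at $X_1$, and by monotonicity also at $X'$. Finally, let $\phi\downarrow\Phi_Q(X)$.
\end{proof}

\subsection{Sweeps}

Fix vectors $(v_e)_{e\in E}$ with $\|v\|_E\le1$. To control both ends of the spectrum we use the $2n\times2n$ matrices
\[
A_e=v_ev_e^*\oplus v_ev_e^*,\qquad B_e=v_ev_e^*\oplus(-v_ev_e^*).
\]
With a round in which Waiter offers $T$ and Client selects $f\in T$, we associate
\[
\Delta=B_f-p\sum_{e\in T}B_e,\qquad \Pi=A_f+p\sum_{e\in T}A_e .
\]
Clearly $-\Pi\preceq\Delta\preceq\Pi$. For a $2n\times2n$ matrix $Y\succ0$, the \emph{leverage} of $e$ is
\[
a_e(Y)=\tr(Y^{-1}A_e)=\partial_{A_e}\log\det Y .
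\]

\begin{lemma}[Sweep]\label{sweep}
Let $0<\Lambda\le2^{-13}$, $0<\delta\le1$ and $8\eta\le\delta^4$. Let $S$ be a set of free elements, and suppose we are given
\begin{itemize}
\item a matrix $Y\succ0$ with $a_e(Y)\le\Lambda$ for all $e\in S$;
\item vectors $h_e\in\mathbb C^n$ with $\|h_e\|^2\le\eta$, for $e\in S$;
\item a finite family $\mathcal W$ of functions $w:S\to[0,p/8]$ with $w(S)\le1$, such that $\sum_{w\in\mathcal W}w(e)\le\mu$ for all $e\in S$.
\end{itemize}
Then Waiter can play some rounds inside $S$, after which the following hold.
\begin{enumerate}
\item[(i)] The set $S'$ of elements of $S$ that are still free has $w(S')\le\frac12$ for all $w\in\mathcal W$.
\item[(ii)] With the sum running over the rounds played,
\[
Y':=Y+\frac1\Lambda\Big(\frac{4\eta}{\delta^3}+\frac\mu2\Big)I+\sum\big(2^{11}\Lambda\,\Pi-\Delta\big)\succ0 .
\]
\item[(iii)] $\displaystyle\sum_{e\in S}a_e(Y')h_eh_e^*\preceq(1+\delta)^2\sum_{e\in S}a_e(Y)h_eh_e^*+\delta^2\Lambda I$.
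\end{enumerate}
\end{lemma}

\begin{proof}
We work with block diagonal matrices $(V,U,(y_w)_{w\in\mathcal W})$, where $V$ is $2n\times2n$, $U$ is $n\times n$, and the $y_w$ are scalars. The matrices $A_e$, $B_e$ and $A[w]=\sum_{e\in S}w(e)A_e$ are directions in the block $V$, and $D_e=h_eh_e^*$ is a direction in the block $U$. Define
\[
Z=\prod_{w\in\mathcal W}\big(1-\partial_{A[w]}\partial_{y_w}\big)\prod_{e\in S}\big(1-\partial_{A_e}\partial_{D_e}\big)\Big[\det V\,\det U\prod_{w\in\mathcal W}y_w\Big].
\]
This polynomial is stable, and it stays fixed during the sweep. Waiter will maintain a safe point for it.

\emph{The initial point.} Start with the polynomial in square brackets, at the point $V=Y$, $U=\delta^2\Lambda I$, $y_w=8\Lambda$. There
\[
\Phi_{A_e}=a_e(Y)\le\Lambda,\qquad\Phi_{D_e}\le\frac\eta{\delta^2\Lambda},\qquad\Phi_{A[w]}\le\Lambda,\qquad\Phi_{y_w}=\frac1{8\Lambda}.
\]
Apply the operators one at a time using Lemma \ref{barrier}, with parameter $\delta$ for those indexed by $S$ and parameter $1$ for those indexed by $\mathcal W$. The lemma preserves the four bounds above, and its condition on $ab$ holds in both cases. Since $\sum_eA_e\preceq I$ and $\sum_wA[w]\preceq\mu I$, the point
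\[
V=Y+\frac1\Lambda\Big(\frac{4\eta}{\delta^3}+\frac\mu2\Big)I,\qquad
U=\delta^2\Lambda I+(1+\delta)^2\sum_{e\in S}a_e(Y)D_e,\qquad y_w=12\Lambda
\]
is safe for $Z$. The block $U$ will not change, and every $y_w$ will remain at most $16\Lambda$.

\emph{One round.} Suppose the free elements of $S$ have weight more than $\frac12$ under some $w\in\mathcal W$. Write $Z_w=\partial_{y_w}Z$. This is not the zero polynomial, so it is positive at the current point. From the definition of $Z$,
\begin{equation}\label{identity}
Z=y_wZ_w-\partial_{A[w]}Z_w .
\end{equation}
At the current point put $\ell_e=(\partial_{A_e}Z_w)/Z_w\ge0$ and $t_e=Z_{B_e}/Z_w$. Since $Z>0$, \eqref{identity} gives $\sum_ew(e)\ell_e<y_w\le16\Lambda$. So the free elements with $\ell_e\le64\Lambda$, which we call \emph{good}, have weight more than $\frac14$. Differentiating \eqref{identity} along $A_e$, we find that every good element satisfies
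\[
|t_e|\le Z_{A_e}/Z_w\le y_w\ell_e\le2^{10}\Lambda^2 .
\]

Sort the good elements by $t_e$ and cut them into consecutive blocks of size $q+1$. At most $q$ elements are left over, and they have weight at most $\frac18$. The blocks therefore have total weight more than $\frac18$, while the ranges of $t_e$ on the blocks have total length at most $2^{11}\Lambda^2$. Hence some block $T$ satisfies
\[
\max_{e\in T}t_e-\min_{e\in T}t_e\le\beta:=2^{14}\Lambda^2w(T).
\]
Waiter offers $T$. Whatever Client selects, $Z_\Delta\le\beta Z_w$ and $\partial_\Pi Z_w\le128\Lambda Z_w$. Apply Lemma \ref{move}, with $J$ the direction of $y_w$ and $\ell=128\Lambda\le\frac1{64}$. It shows that the point remains safe if we add $2^{11}\Lambda\Pi-\Delta$ to $V$ and $2\beta$ to $y_w$. The offered sets are disjoint, so over the whole sweep $y_w$ grows by at most $2^{15}\Lambda^2\le4\Lambda$, as promised.

\emph{The end of the sweep.} Waiter repeats this until (i) holds. At that time $V=Y'$. Fix a unit vector $\xi\in\mathbb C^n$. Differentiate $Z$ once in every $y_w$, and once along $\zeta\zeta^*$ in the block $U$ for every $\zeta$ in an orthonormal basis of $\xi^\perp$. The latter derivatives turn $\det U$ into the linear function $\xi^*U\xi$, so we obtain the polynomial
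\[
(\xi^*U\xi)\det V-\sum_{e\in S}|\langle\xi,h_e\rangle|^2\,\partial_{A_e}\det V .
\]
By Lemma \ref{facts}(c) the current point is safe for it. One more derivative, along $\xi\xi^*$, shows that $Y'$ is safe for the determinant, which gives (ii). Dividing the displayed expression by $\det Y'$ gives $\sum_ea_e(Y')|\langle\xi,h_e\rangle|^2<\xi^*U\xi$. As $\xi$ was arbitrary, (iii) follows.
\end{proof}

\subsection{Shortening the vectors}

We now choose the weight functions. This subsection involves no game.

\begin{lemma}\label{shorten}
Let $0<\rho\le1$, $\gamma>0$ and $0<64\eta\le\rho^4$. Let $(h_e)_{e\in S}$ be vectors with $\|h\|_S\le2$ and $\|h_e\|^2\le\eta$. There is a finite family $\mathcal W$ of functions $w:S\to[0,\eta]$, with $w(S)\le1$ and $\sum_{w\in\mathcal W}w(e)\le128\eta/\rho^4$ for all $e$, which has the following property. If $S'\subseteq S$ satisfies $w(S')\le\rho^2/4$ for all $w\in\mathcal W$, then there are vectors $(h'_e)_{e\in S'}$ with
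\[
\|h'_e\|^2\le\frac{16\rho}{\gamma^2}\,\eta\qquad\text{and}\qquad\|h-h'\|_{S'}\le\gamma .
\]
\end{lemma}

\begin{proof}
For $g,e\in S$ put $w_g(e)=|\langle h_g,h_e\rangle|^2/(4\eta)$. These numbers form a symmetric matrix $\Omega$ with entries in $[0,\eta/4]$ and row sums at most $1$. In particular $\|\Omega\|\le1$.

The vectors $u_g=\frac12h_g\oplus w_g$ satisfy $\|u_g\|^2\le\eta/2$ and $\|u\|_S^2\le2$. By Theorem \ref{kls} with $\pi=64\eta/\rho^4$, there is $\mathcal G\subseteq S$ with
\begin{equation}\label{sample}
\Big\|\sum_{g\in\mathcal G}u_gu_g^*-\pi\sum_{g\in S}u_gu_g^*\Big\|\le4\sqrt{\pi\eta}=\frac{\pi\rho^2}2 .
\end{equation}
We take $\mathcal W=(w_g)_{g\in\mathcal G}$. Restricting \eqref{sample} to the first summand gives $\frac14\sum_{g\in\mathcal G}h_gh_g^*\preceq2\pi I$. Hence $\sum_{g\in\mathcal G}w_g(e)\le2\pi$ for every $e$, as required.

Let $S'$ be as in the statement, and let $x\in\mathbb R^S$ be supported on $S'$. Restricting \eqref{sample} to the second summand and using the Cauchy-Schwarz inequality, we get
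\[
\pi\|\Omega x\|^2\le\sum_{g\in\mathcal G}\langle w_g,x\rangle^2+\frac{\pi\rho^2}2\|x\|^2
\le\frac{\rho^2}4\sum_{g\in\mathcal G}\sum_{e}w_g(e)x_e^2+\frac{\pi\rho^2}2\|x\|^2\le\pi\rho^2\|x\|^2 .
\]
So the principal submatrix of $\Omega$ on $S'$ has norm at most $\rho$. By the Perron-Frobenius theorem, applied to each of its irreducible blocks, there are numbers $x_e>0$ with $\sum_{g\in S'}w_g(e)x_g\le\rho x_e$ for all $e\in S'$. In terms of $P=\sum_{g\in S'}x_gh_gh_g^*$, this says that $h_e^*Ph_e\le4\rho\eta x_e$.

For $k\in\mathbb Z$, let $S_k=\{e\in S':2^k\le x_e<2^{k+1}\}$, and let $Q_k$ be the spectral projection of $P$ onto its eigenvalues smaller than $2^{k-1}\gamma^2$. For $e\in S_k$ put $h'_e=(I-Q_k)h_e$. Then
\[
\|h'_e\|^2\le\frac{h_e^*Ph_e}{2^{k-1}\gamma^2}\le\frac{16\rho\eta}{\gamma^2}.
\]
Moreover $\sum_{e\in S_k}h_eh_e^*\preceq2^{-k}P$, and so
\[
\sum_{e\in S'}(h_e-h'_e)(h_e-h'_e)^*\preceq\sum_k2^{-k}Q_kPQ_k\preceq\gamma^2I .
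\]
For the last inequality, note that on an eigenvector of $P$ with eigenvalue $\lambda$ the middle matrix acts as the sum of those terms $2^{-k}\lambda$ that are smaller than $\gamma^2/2$.
\end{proof}

\subsection{Waiter's strategy}

\begin{lemma}\label{phase}
There are absolute constants $c_0,C_0>0$ such that the following holds. If $\|v\|_E\le1$ and $\|v_e\|^2\le\eps\le c_0p$ for all $e$, then Waiter can play some rounds after which the set $O$ of offered elements and the set $H$ of Client's elements satisfy
\[
\|v\|_{E\setminus O}\le\frac12\qquad\text{and}\qquad
\Big\|\sum_{e\in H}v_ev_e^*-p\sum_{e\in O}v_ev_e^*\Big\|\le C_0\sqrt{p\eps}.
\]
\end{lemma}

\begin{proof}
Put $\Lambda=200\sqrt{\eps/p}$, and for $j\ge0$ put
\[
\gamma_j=2^{-j-6},\quad\rho_j=2^{-20}\gamma_j^2,\quad m_j=\log_2\frac4{\rho_j^2}=4j+66,\quad\delta_j=\frac{\gamma_j}{m_j},\quad\eta_j=2^{-16j}\eps .
\]
Then $\sum_j\gamma_j=\frac1{32}$, and there is an absolute constant $C_1$ with
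\begin{equation}\label{series}
\sum_{j\ge0}\eta_j\big(\rho_j^{-6}+\delta_j^{-4}\big)\le C_1\eps .
\end{equation}
We may therefore choose $c_0$ so small that for all $j$,
\begin{equation}\label{small}
\Lambda\le2^{-13},\qquad64\eta_j\le\rho_j^4,\qquad8\eta_j\le\delta_j^4,\qquad2^{m_j}\eta_j\le p/8 .
\end{equation}

Waiter maintains a matrix $Y\succ0$, a vector $h_e$ for every free element, and a division of the free elements into \emph{active} and \emph{frozen} ones. A frozen element stays frozen, keeps its vector, and is not offered. Initially $Y=\sqrt{p\eps}\,I$, $h_e=v_e$, and all elements are active. He plays in stages $j=0,1,2,\dots$, and ensures that at the start of stage $j$:
\begin{itemize}
\item $\|h_e\|^2\le\eta_j$ for every active $e$;
\item $\|v-h\|_{\rm free}\le\sum_{i<j}\gamma_i$, and in particular $\|h\|_{\rm active}\le2$.
\end{itemize}

In stage $j$, Waiter applies Lemma \ref{shorten} to the active elements, with parameters $\rho_j,\gamma_j,\eta_j$, and obtains a family $\mathcal W$. For $i=0,\dots,m_j-1$ he then does the following. He first freezes all active elements with $a_e(Y)>\Lambda$. He then performs a sweep on the active elements, with the functions $2^iw$ ($w\in\mathcal W$) and with
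\[
\delta=\delta_j,\qquad\eta=\eta_j,\qquad\mu=2^i\cdot128\eta_j/\rho_j^4,
\]
and replaces $Y$ by $Y'$. By induction, the active elements have $w$-weight at most $2^{-i}$ before sweep $i$. Together with \eqref{small}, this verifies the hypotheses of Lemma \ref{sweep}.

After these sweeps the active elements have $w$-weight at most $\rho_j^2/4$ for every $w\in\mathcal W$. Waiter ends the stage by replacing their vectors $h_e$ with the vectors $h'_e$ of Lemma \ref{shorten}. Since $16\rho_j/\gamma_j^2=2^{-16}$, the two conditions hold for $j+1$. He stops at the start of the first stage $j$ with $\eta_j|E|\le\frac1{100}$.

We first bound the norm of the free elements. Put $\lambda_e=\min\{1,a_e(Y)/\Lambda\}$ for active $e$ and $\lambda_e=1$ for frozen $e$, and consider
\[
\Psi=\Big\|\sum_{e\text{ free}}\lambda_eh_eh_e^*\Big\|^{1/2}.
\]
Initially $a_e(Y)\le2\sqrt{\eps/p}=\Lambda/100$, so $\Psi\le\frac1{10}$. Freezing does not change $\Psi$. By Lemma \ref{sweep}(iii), a sweep in stage $j$ replaces $\Psi^2$ by at most $(1+\delta_j)^2\Psi^2+\delta_j^2$. It thus increases $\Psi$ by at most $2\delta_j$, as long as $\Psi\le1$. The replacement of $h$ by $h'$ increases $\Psi$ by at most $\gamma_j$, by the triangle inequality and $\lambda_e\le1$. So stage $j$ increases $\Psi$ by at most $3\gamma_j$, and at all times $\Psi\le\frac1{10}+\frac3{32}<\frac15$. When Waiter stops,
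\[
\|v\|_{\rm free}\le\|v-h\|_{\rm free}+\|h\|_{\rm frozen}+\|h\|_{\rm active}\le\frac1{32}+\frac15+\frac1{10}<\frac12 .
\]

It remains to bound $M=\sum_{e\in H}v_ev_e^*-p\sum_{e\in O}v_ev_e^*$. At the end,
\[
0\prec Y=KI+\sum\big(2^{11}\Lambda\,\Pi-\Delta\big),
\]
where the sum is over all rounds. By Lemma \ref{sweep}(ii), the inequality $m_j\le1/\delta_j$ and \eqref{series},
\[
K\le\sqrt{p\eps}+\frac1\Lambda\sum_{j\ge0}\Big(\frac{4\eta_j}{\delta_j^4}+\frac{256\eta_j}{\rho_j^6}\Big)=O(\sqrt{p\eps}).
\]
Now $\sum\Delta=M\oplus(-M)$, and $\sum\Pi$ consists of two copies of $M+2p\sum_{e\in O}v_ev_e^*$. Hence
\[
\|M\|\le K+2^{11}\Lambda\big(\|M\|+2p\big).
\]
Since $2^{11}\Lambda\le\frac14$ and $\Lambda p=200\sqrt{p\eps}$, we conclude that $\|M\|=O(\sqrt{p\eps})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\eps>0$. Waiter plays in phases $t=0,1,\dots$, and at the start of phase $t$ he has $\|v\|_{\rm free}\le2^{-t}$. If $4^t\eps\le c_0p$, he applies Lemma \ref{phase} to the free elements, with the vectors $2^tv_e$. In the original scale this phase contributes an error of at most $4^{-t}C_0\sqrt{4^tp\eps}=2^{-t}C_0\sqrt{p\eps}$.

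Consider the first $t$ with $4^t\eps>c_0p$, and let $H$ be Client's set at that time. The errors of all earlier phases add up to at most $2C_0\sqrt{p\eps}$. The free elements satisfy
\[
p\Big\|\sum_{e\text{ free}}v_ev_e^*\Big\|\le p4^{-t}\le p2^{-t}\le\sqrt{p\eps/c_0}.
\]
This proves the first assertion, with $C=2C_0+c_0^{-1/2}$.

If $q=1$, Waiter finishes the game arbitrarily. The remaining elements contribute $\sum\pm\frac12v_ev_e^*$ to the error of Client's final set. The norm of this sum obeys the last displayed bound, whatever the signs are.
\end{proof}

\section{Games on Graphs}\label{graphs}

\subsection{Waiter's side}

For an edge $e=xy$ let $b_e=\mathbf 1_x-\mathbf 1_y$, so that $L_G=\sum_eb_eb_e^*$.

\begin{proof}[Proof of Corollary \ref{sparsifier}]
Work in the orthogonal complement of the constant vectors, where $L_G$ is invertible. The vectors $v_e=L_G^{-1/2}b_e$ satisfy $\sum v_ev_e^*=I$, and $\|v_e\|^2$ is the effective resistance of $e$. Apply Theorem \ref{main} with $\eps=R$, multiply by $q+1$, and conjugate by $L_G^{1/2}$.
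\end{proof}

\begin{proof}[Proof of Corollary \ref{degree}]
Since $L_G\preceq2dI$, Theorem \ref{main} applies to $v_e=b_e/\sqrt{2d}$ with $\eps=1/d$. It gives $\|L_H-pL_G\|\le2C\sqrt k$. The diagonal entries of this matrix are $d_H(x)-pd_G(x)$, which proves the bound on degrees. Subtracting the diagonal at most doubles the norm, which proves the other bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ham}]
Let $H$ be given by Corollary \ref{degree}, and put $\nu=\lambda/d+4C/\sqrt k$. We can make $\nu$ as small as we wish by the choice of $c$. The graph $H$ has minimum degree at least $(1-\nu)k$, and $\|A_H-\frac kn\mathbf 1\mathbf 1^*\|\le\nu k$. So for all vertex sets $U,U'$,
\[
\Big|\mathbf 1_U^*A_H\mathbf 1_{U'}-\frac kn|U||U'|\Big|\le\nu k\sqrt{|U||U'|}.
\]
Let $D$ be as in Theorem \ref{expander}. If $\nu<\frac1{2D}$, then any two disjoint sets of size at least $\frac n{2D}$ are joined by an edge. Suppose that $|U|<\frac n{2D}$ and $|N_H(U)|<D|U|$, and take $U'=U\cup N_H(U)$. Then $|U'|\le(D+1)|U|\le\frac34n$, and so
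\[
(1-\nu)k|U|\le\mathbf 1_U^*A_H\mathbf 1_{U'}\le\Big(\frac34+\nu\sqrt{D+1}\Big)k|U| .
\]
This is impossible for small $\nu$. By Theorem \ref{expander}, $H$ is Hamiltonian.
\end{proof}

\subsection{Client's side}

\begin{proof}[Proof of Proposition \ref{lower}]
We use a standard moment argument. Fix a strategy for Waiter, and let Client choose uniformly at random. In a given round, let $\pi_x$ be the fraction of the offered edges that contain the vertex $x$. Let $X_x$ be Client's final degree at $x$ minus the sum of $\pi_x$ over all rounds. This sum is at most $k$, so Client's degree at $x$ is at most $k+X_x$. Also, $X_x$ is the final value of a martingale starting at $0$, with increments at most $1$ in absolute value and conditional variances $\pi_x(1-\pi_x)$.

In every round $\sum_x\pi_x=2$. Distinct edges share at most one vertex, so $\sum_x\pi_x^2\le1+p\le\frac32$. If $G$ has $n$ vertices, there are $\lfloor nk/2\rfloor\ge nk/4$ rounds. Writing $X=X_x$ for an independent uniformly random vertex $x$, we get $\mathbb EX=0$ and $\mathbb EX^2\ge k/8$.

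The inequality $e^s\le1+s+s^2$ for $|s|\le1$ gives $\mathbb Ee^{\pm X/\sqrt k}\le e$. Hence $\mathbb EX^4\le24(e-1)k^2\le42k^2$. By H\"older's inequality,
\[
\mathbb E\max\{-X,0\}=\frac12\mathbb E|X|\ge\frac{(\mathbb EX^2)^{3/2}}{2(\mathbb EX^4)^{1/2}}\ge\frac{\sqrt k}{300}.
\]
So against every strategy of Waiter, some play ends with a vertex of degree at most $k-\sqrt k/300$ in Client's graph. The game is finite and has perfect information, so Client has a strategy that guarantees this.
\end{proof}

\section{Concluding remarks and open questions}

We have shown that Waiter can divide any family of short vectors as evenly, up to a constant factor, as the Kadison-Singer theorem guarantees in the absence of an opponent. We made no attempt to optimize the constant, and the one given by the proof is very large.

Our strategy depends on Waiter's power to decide where the next round is played. Breaker has no such power, and we prove nothing here about Maker-Breaker games.

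\begin{question}
Two players alternately claim vectors from a family with $\sum v_ev_e^*=I$ and $\|v_e\|^2\le\eps$. Can the second player ensure that the sum of $v_ev_e^*$ over his vectors is within $O(\sqrt\eps)$ of $\frac12I$?
\end{question}

A positive answer would give the error term $O(\sqrt d)$ in the Maker-Breaker degree game on every $d$-regular graph.

For large $q$ we do not control what Client selects after the last phase. The elements that are free at that time contribute $O(q\eps)$ in norm. So Client's entire set satisfies the bound of Theorem \ref{main}, with a larger constant, when $q=O(\eps^{-1/3})$.

\begin{question}
Can Waiter force Client's entire set to satisfy the bound of Theorem \ref{main} for all $q\le1/\eps$?
\end{question}

Finally, Waiter has to evaluate the polynomial $Z$, and we do not know how to do this efficiently. In view of the algorithms of \cite{EJ,JSS,Kathuria}, it is natural to ask the following.

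\begin{question}
Does Waiter have a strategy for Theorem \ref{main} that can be computed in polynomial time?
\end{question}

\begin{thebibliography}{99}

\bibitem{AKSS} N. Alon, M. Krivelevich, J. Spencer and T. Szab\'o, Discrepancy games, \emph{Electron. J. Combin.} 12 (2005), R51.

\bibitem{AO} N. Anari and S. Oveis Gharan, The Kadison-Singer problem for strongly Rayleigh measures and applications to asymmetric TSP, arXiv:1412.1143.

\bibitem{BeckDegree} J. Beck, Deterministic graph games and a probabilistic intuition, \emph{Combin. Probab. Comput.} 3 (1994), 13--26.

\bibitem{BeckSecond} J. Beck, Positional games and the second moment method, \emph{Combinatorica} 22 (2002), 169--216.

\bibitem{BeckBook} J. Beck, \emph{Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.

\bibitem{BHKL} M. Bednarska-Bzd\c ega, D. Hefetz, M. Krivelevich and T. \L uczak, Manipulative waiters with probabilistic intuition, \emph{Combin. Probab. Comput.} 25 (2016), 823--849.

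\bibitem{CCY} K. Chen, X. Chen and H. Yang, A one-third bound for the Maker-Breaker degree game, arXiv:2608.20644.

\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.

\bibitem{ES} P. Erd\H os and J. L. Selfridge, On a combinatorial game, \emph{J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{EJ} E. Ezeunala and H. Jiang, Kadison-Singer in deterministic polynomial time, arXiv:2609.17266.

\bibitem{Gyorffy} L. Gy\H orffy, Chooser-Picker degree games for regular graphs, arXiv:2608.11035.

\bibitem{HKSS} D. Hefetz, M. Krivelevich, M. Stojakovi\'c and T. Szab\'o, \emph{Positional Games}, Birkh\"auser, 2014.

\bibitem{JSS} A. Jadbabaie, A. Saberi and S. Sra, Kadison-Singer partitions and Bilu-Linial graph signings in polynomial time, arXiv:2609.23855.

\bibitem{Kathuria} T. Kathuria, A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison-Singer conjecture, arXiv:2609.18913.

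\bibitem{KT} M. Krivelevich and N. Trumer, Waiter-Client maximum degree game, arXiv:1807.11109.

\bibitem{KLS} R. Kyng, K. Luh and Z. Song, Four deviations suffice for rank 1 matrices, \emph{Adv. Math.} 375 (2020), 107366.

\bibitem{LS} E. H. Lieb and A. D. Sokal, A general Lee-Yang theorem for one-component and multicomponent ferromagnets, \emph{Comm. Math. Phys.} 80 (1981), 153--179.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, Interlacing families II: mixed characteristic polynomials and the Kadison-Singer problem, \emph{Ann. of Math.} 182 (2015), 327--350.

\bibitem{Weaver} N. Weaver, The Kadison-Singer problem in discrepancy theory, \emph{Discrete Math.} 278 (2004), 227--239.

\end{thebibliography}

\end{document}
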